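\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\av}[1]{\overline{#1}}

\begin{document}
\title{Jeans Instability in a Universe with the Full Boltzmann Collision Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Jeans instability is studied in static and expanding universes without any truncation of the Boltzmann equation. The linear analysis covers any mean free path and any mixture of elastically colliding species, such as baryons plus self-interacting dark matter. In a static universe there is exactly one growing mode at each wavelength above the isothermal Jeans length, and none below it. This mode does not oscillate, and a variational principle bounds its growth rate from both sides. For Maxwellian particles Grad's theories converge to the exact rate alternately from below and from above. In a matter-dominated universe we prove that the density contrast grows as $t^{2/3}$ at every comoving wavelength, except for a hyperplane of initial data. For a single gas above the Jeans length we enclose the contrast between two explicit functions which do not depend on the cross section. The five-field theory is shown to fail at late times, since it freezes every perturbation. Finally, we prove nonlinear instability in the expanding universe. For regular solutions, a plane density wave of arbitrarily small amplitude $\varepsilon$ above the Jeans length reaches a size independent of $\varepsilon$ when the scale factor is of order $1/\varepsilon$.
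\end{abstract}

\maketitle

\section{Introduction}

Galaxies and clusters are believed to descend from small fluctuations of an almost uniform medium. The mechanism which amplifies them was identified by Jeans \cite{jeans}: a perturbation collapses when pressure cannot cross it within a free-fall time. Expansion slows the collapse. In a matter-dominated universe the contrast of a long wave grows as $t^{2/3}$, both for an ideal fluid \cite{bonnor,peebles} and for collisionless matter \cite{gilbert}.

A real gas lies between these two limits. In the Navier-Stokes-Fourier description, heat conduction moves the threshold from the adiabatic to the isothermal Jeans length \cite{kato,mendez}. Kremer, Richarte and Teston \cite{krt} derived the dispersion relations of the five-field and thirteen-field theories and followed the perturbations numerically in an expanding universe. For hard spheres they found a viscous correction proportional to $t^{5/3}$. They left open the treatment of baryons and self-interacting dark matter by the full Boltzmann equation.

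Kinetic studies have relied on simplifications of that equation. Trigger \emph{et al.} \cite{trigger} used a model collision term and found that it does not shift the threshold, and weak collisions in the stable range were examined in Ref.~\cite{poly}. In the expanding case, perturbations restricted to the collision invariants were considered for a collisionless mixture \cite{krs} and for a relaxation model \cite{kremer21}. Self-interacting dark matter is usually evolved with relaxation-time or fluid approximations \cite{yunis,egana}.

The closest rigorous work is that of Esposito, Guo and Marra \cite{egm}, on a static hard-sphere mixture with a smooth repulsive force. By a continuation argument they showed that a growing mode survives for any collision strength, and they deduced nonlinear instability. Their argument gives the existence of such a mode, whereas we also want the number of modes and their rate. In an expanding Newtonian universe, the available nonlinear growth results concern fluids, and cover a weakly nonlinear regime \cite{liushi} or particular solutions \cite{liu}. The kinetic stability theorem of Rein \cite{rein} excludes the $t^{2/3}$ background, for which collapse is expected (see the account in Ref.~\cite{fu}). The recent stability theorem of Ref.~\cite{bfw} deals with a different system, a relativistic fluid.

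The purpose of this work is to solve the problem left open in Ref.~\cite{krt} and to carry the analysis beyond the linear regime. We keep the exact collision operator and rely on its symmetries, its conservation laws and the H-theorem. The results therefore hold for any mean free path. Collision-independent bounds based on a free energy were obtained for plasmas by Helander and Plunk \cite{hp}. Here we obtain bounds from both sides, on a background which depends on time.

The paper is organized as follows. In Sec.~IIA we determine the unstable spectrum of a static universe, and in Sec.~IIB the growth law and its amplitude in an expanding one. In Sec.~III the truncated field theories are compared with the exact results. Section~IV treats plane waves of finite amplitude, and Sec.~V is a summary. Technical facts about the collision operator are given in the Appendix.

\section{Jeans instability from the linearized Boltzmann equation}

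Consider a finite number of non-relativistic species $s$, with particle masses $m_s$ and Newtonian self-gravity. At the initial time the scale factor is $a=1$, and the background is a set of Maxwellians with mass densities $\rho_s$ and dispersions $\sigma_s^2=k_BT_s/m_s$. Species which collide with each other have the same temperature, and at least one pair of (equal or different) species collides. We put $\rho_0=\sum\rho_s$, $p_0=\sum\rho_s\sigma_s^2$ and
\begin{gather}
\frac1{v_T^2}=\sum_s\frac{\rho_s}{\rho_0\sigma_s^2},\qquad \kappa=\frac{3p_0}{\rho_0v_T^2},\nonumber\\
\omega_J=\sqrt{4\pi G\rho_0},\qquad \xi=\frac{kv_T}{\omega_J},\label{defs}
\end{gather}
where $k$ is the comoving wavenumber. For a single gas $v_T$ is the isothermal sound speed and $\kappa=3$. The parameter $\xi$ is the ratio of the initial isothermal Jeans length to the wavelength.

We use supercomoving variables \cite{ms}. In terms of the comoving position $\mathbf x$ and the particle velocity $\mathbf v$ they are
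\[
\theta=kv_T\!\int\!\frac{dt}{a^2},\quad \zeta=kx,\quad
\mathbf c=\frac{a}{v_T}\Big(\mathbf v-\frac{da}{dt}\mathbf x\Big),
\]
with $\theta=0$ initially. For plane waves the Boltzmann and Poisson equations become
\begin{gather}
\frac{\partial F_s}{\partial\theta}+c_x\frac{\partial F_s}{\partial\zeta}-g\,\phi_\zeta\frac{\partial F_s}{\partial c_x}=\mathcal Q_s,\qquad g=\frac a{\xi^2},\nonumber\\
\phi_{\zeta\zeta}=n-1,\qquad n=\sum_s\frac{\rho_s}{\rho_0}\int F_s\,d^3c,\label{BP}
\end{gather}
where $\mathcal Q_s$ is the collision term and $\phi$ is the scaled peculiar potential. The background is the normalized Maxwellian $M_s(\mathbf c)$ of variance $\sigma_s^2/v_T^2$. It does not depend on $\theta$, which means that $T_s\propto a^{-2}$. The static universe, with the Jeans swindle, is the case $a\equiv1$.

Inserting $F_s=M_s(1+h_se^{i\zeta})$ and linearizing, we get
\begin{equation}\label{lin}
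h'+ic_xh+\xi^{-1}Lh=ig\,\delta\,e_1,\qquad\delta=\la e_0,h\ra .
\end{equation}
A prime denotes $d/d\theta$, $\delta$ is the total density contrast, and $L$ is the linearized collision operator in units of $\omega_J/a^2$. We have introduced $e_{0s}=v_T^2/\sigma_s^2$, $e_1=c_xe_0$ and the scalar product
\[
\la h,\tilde h\ra=\sum_s\frac{\rho_s\sigma_s^2}{\rho_0v_T^2}\int M_s\,h_s^*\,\tilde h_s\,d^3c .
\]
We consider all perturbations of finite norm $\|h\|$. The vectors $e_0$, $e_1$ and $w=c_xe_1-e_0$ are mutually orthogonal, with norms $1$, $1$ and $b=\sqrt{\kappa-1}$.

The cross sections are assumed to obey the cutoff condition (\ref{cut}) of the Appendix. It includes hard spheres, cutoff Maxwellian particles and Yukawa scattering in the Born approximation. The operator $L$ is then real, self-adjoint and non-negative, and it commutes with $\mathbf c\to-\mathbf c$. By conservation of mass and momentum it annihilates $e_1$ and every function which is constant on each species.

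The products of (\ref{lin}) with $e_0$, $e_1$ and $h$ give three exact relations. The first shows that $h=\delta e_0+i\delta'e_1+r$, with $r$ orthogonal to $e_0$ and $e_1$. The other two read
\begin{gather}
\delta''+(1-g)\delta=-\Pi,\qquad \Pi=\la w,r\ra,\label{master}\\
(\|h\|^2)'=g\,(|\delta|^2)'-2\xi^{-1}\la h,Lh\ra.\label{Hth}
\end{gather}
Let $R=\|r\|$, so that $\|h\|^2=|\delta|^2+|\delta'|^2+R^2$. Elimination of $\delta''$ yields $(R^2)'\le2\,\mathrm{Re}(\Pi^*\delta')$, and therefore
\begin{equation}\label{R}
|\Pi|\le bR,\qquad R'\le b\,|\delta'|.
\end{equation}
For $Y^2=\|h\|^2-|\delta|^2$ we have
\begin{equation}\label{Y}
|\delta'|\le Y,\qquad (Y^2)'\le(g-1)(|\delta|^2)'.
\end{equation}
Finally, the free energy $E=\|h\|^2-g|\delta|^2$ never increases:
\begin{equation}\label{E}
E'=-g'|\delta|^2-2\xi^{-1}\la h,Lh\ra .
\end{equation}
Note that the collision operator does not appear in (\ref{R}) and (\ref{Y}).

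\subsection{Static Universe}

Here $g=\xi^{-2}$ and $\theta=\xi\omega_Jt$. For $\xi>1$ we have $E\ge(1-g)\|h\|^2$, so all perturbations remain bounded. For $\xi=1$ we have $E=Y^2$, and the growth is at most linear in time.

We now look for modes proportional to $e^{\gamma\omega_Jt}$ with $\gamma>0$. Define
\begin{equation}\label{Psi}
h_\gamma=(\gamma+L+i\xi c_x)^{-1}e_1,\qquad\Psi(\gamma,\xi)=\frac{\la e_1,h_\gamma\ra}{\gamma}.
\end{equation}
The product of $(\gamma+L+i\xi c_x)h_\gamma=e_1$ with $e_0$ gives $\la e_0,h_\gamma\ra=-i\xi\Psi$. Hence $h_\gamma$ is a mode exactly when $\Psi=1$, which is the dispersion relation.

To analyze it we split $h_\gamma$ by parity, as is done in the variational principles of kinetic theory and of lossy media \cite{cerc69,cg}. By symmetry $h_\gamma=\gamma\hat O-i\hat P/\xi$, where $\hat O$ is real and odd in $\mathbf c$, $\hat P$ is real and even, and
\begin{equation}\label{OP}
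(\gamma^2+\gamma L)\hat O=e_1-c_x\hat P,\quad (1+L/\gamma)\hat P=\xi^2c_x\hat O .
\end{equation}
Neither function can vanish. Equations (\ref{OP}) are the stationarity conditions of
\begin{align}
\mathcal F(O,P)={}&2\la e_1-c_xP,O\ra-\la O,(\gamma^2+\gamma L)O\ra\nonumber\\
&+\xi^{-2}\la P,(1+L/\gamma)P\ra,\label{F}
\end{align}
whose stationary value is $\la e_1,\hat O\ra=\Psi$. Since $\mathcal F$ is concave in $O$ and convex in $P$,
\begin{equation}\label{saddle}
\mathcal F(O,\hat P)\le\Psi\le\mathcal F(\hat O,P).
\end{equation}
Minimizing $\mathcal F$ over its second argument, or maximizing it over the first, we find $\Psi_-(O)\le\Psi\le\Psi_+(P)$ for all odd $O$ and even $P$, where
\begin{align}
\Psi_-(O)={}&2\la e_1,O\ra-\la O,(\gamma^2+\gamma L)O\ra\nonumber\\
&-\xi^2\la c_xO,(1+L/\gamma)^{-1}c_xO\ra,\label{Pm}\\
\Psi_+(P)={}&\la e_1-c_xP,(\gamma^2+\gamma L)^{-1}(e_1-c_xP)\ra\nonumber\\
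&+\xi^{-2}\la P,(1+L/\gamma)P\ra.\label{Pp}
\end{align}
Equality holds at $\hat O$ and $\hat P$, respectively.

The functional (\ref{F}) decreases when $\gamma$ or $\xi$ increases. If the labels 1 and 2 refer to the smaller and the larger parameters, (\ref{saddle}) gives
\[
\Psi_2\le\mathcal F_2(\hat O_2,\hat P_1)<\mathcal F_1(\hat O_2,\hat P_1)\le\Psi_1 ,
\]
so $\Psi$ is strictly decreasing in both variables. The optimal multiples of $O=e_1$ and $P=e_0$ give
\begin{gather}
\frac1{\gamma^2+\xi^2\,\Gamma(\gamma)}\le\Psi\le\frac1{\gamma^2+\xi^2},\label{b1}\\
\Gamma(\gamma)=\la c_xe_1,(1+L/\gamma)^{-1}c_xe_1\ra\le\kappa.\nonumber
\end{gather}
Next we take $O=\xi^{-2}e_1/(c_x^2+\eta)$ in (\ref{Pm}), use $(1+L/\gamma)^{-1}\le1$, and let first $\gamma\to0$ and then $\eta\to0^+$. Together with (\ref{b1}) this shows that $\Psi\to\xi^{-2}$ as $\gamma\to0$. Thus $\Psi$ falls continuously from $\xi^{-2}$ to $0$, and for each $\xi<1$ there is a unique positive root $\gamma$.

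It remains to exclude other growing solutions, in particular oscillating ones. We use an argument of Kelvin-Tait-Chetaev type \cite{km}. With $S=1-g\,e_0\la e_0,\cdot\,\ra$ we have $E=\la h,Sh\ra$, and (\ref{lin}) implies $\xi Sh'=-(L+i\xi Sc_xS)h$. The operator in parentheses is complex symmetric. Consequently $\ell=\la h_\gamma^*,Sh\ra$ is proportional to $e^{\gamma\omega_Jt}$ for every solution $h$.

By (\ref{E}), $\gamma E(h_\gamma)=-\la h_\gamma,Lh_\gamma\ra$. This is strictly negative, because $Lh_\gamma=0$ would give $h_\gamma=e_1/(\gamma+i\xi c_x)$, which is not a collision invariant. Hence $h_\gamma^*\propto e_0+z$, with $z\perp e_0$ and $\|z\|^2<g-1$. If $\ell=0$, then $(g-1)|\delta|\le\|z\|Y$ and
\[
E\ge\Big(1-\frac{\|z\|^2}{g-1}\Big)Y^2 .
\]
Solutions with $\ell=0$ are therefore bounded, and $h_\gamma$ itself has $\ell\ne0$. We have proved the following result.

\emph{Exponential growth occurs if and only if $\xi<1$. In that case every solution is a multiple of $h_\gamma e^{\gamma\omega_Jt}$ plus a bounded remainder. The rate $\gamma$ is real, decreases strictly with the wavenumber, and satisfies}
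\begin{equation}\label{static}
4\pi G\rho_0-\frac{3p_0}{\rho_0}k^2\le(\gamma\omega_J)^2\le4\pi G\rho_0-v_T^2k^2 .
\end{equation}

For baryons and dark matter the critical wavenumber obeys $k^2=4\pi G(\rho_b/\sigma_b^2+\rho_d/\sigma_d^2)$, whatever the cross sections are. For a single gas the Jeans mass is $(3/5)^{3/2}$ times the adiabatic one. It does not increase with the viscosity, contrary to the estimate made in Ref.~\cite{krt}. Indeed, the two dispersion relations of that paper have a zero-frequency root at this same wavelength.

For a single gas the bounds can be sharpened. Consider the unit vectors
\[
\psi_T=\frac{c^2-3}{\sqrt6},\quad\psi_\mu=\frac{3c_x^2-c^2}{2\sqrt3},\quad\psi_\lambda=\frac{c_x(c^2-5)}{\sqrt{10}} .
\]
They satisfy $c_xe_1=e_0+\sqrt{2/3}\,\psi_T+\sqrt{4/3}\,\psi_\mu$ and $c_x\psi_T=\sqrt{2/3}\,e_1+\sqrt{5/3}\,\psi_\lambda$, while $L\psi_T=0$. The exact Chapman-Enskog viscosity $\mu_v$ and conductivity $\lambda_c$ are given by \cite{cerc}
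\begin{align*}
t_\mu&\equiv\la\psi_\mu,L^{-1}\psi_\mu\ra=\mu_v\omega_J/p_0,\\
t_\lambda&\equiv\la\psi_\lambda,L^{-1}\psi_\lambda\ra=2m\lambda_c\omega_J/(5k_Bp_0).
\end{align*}
Since $t/(1+\gamma t)$ is concave in $t$, Jensen's inequality gives $\la\psi_j,(\gamma+L)^{-1}\psi_j\ra\le t_j/(1+\gamma t_j)$ for $j=\mu,\lambda$. We insert this in $\Gamma(\gamma)$, and in (\ref{Pp}) minimized over the span of $e_0$ and $\psi_T$. Setting $\Psi=1$ we obtain
\begin{align}
\frac{1-\gamma^2}{\xi^2}&\le\frac53+\frac43\,\frac{\gamma t_\mu}{1+\gamma t_\mu},\label{visc}\\
\frac{1-\gamma^2}{\xi^2}&\ge1+\frac23\Big[1+\frac{5\xi^2t_\lambda}{3\gamma(1+\gamma t_\lambda)}\Big]^{-1}.\label{cond}
\end{align}
Thus the two transport coefficients confine the growth rate even outside the hydrodynamic regime. As a check, at $\gamma=1$ the right-hand side of (\ref{visc}) equals $5(1+3\mu_*)/(3+5\mu_*)$, with $\mu_*=3t_\mu/5$. This is the long-wavelength value given by the thirteen-field theory \cite{krt}.

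\subsection{Expanding Universe}

For a matter-dominated universe $a=\tau^{2/3}$, with $\tau=t\sqrt{6\pi G\rho_0}\ge1$. The whole future then corresponds to the finite interval $0\le\theta<y_0=\sqrt6\,\xi$, and
\begin{equation}\label{y}
y\equiv y_0-\theta=\frac{y_0}{\sqrt a},\qquad g=\frac6{y^2}.
\end{equation}
The dust equation $D''=gD$, with data $D_1$, $D_1'$ at $y=y_1$, has the solution
\begin{equation}\label{dust}
D=\frac{D_1}5\Big(\frac3{u^2}+2u^3\Big)+\frac{y_1D_1'}5\Big(\frac1{u^2}-u^3\Big),
\end{equation}
where $u=y/y_1$. The isothermal equation $U''+(1-g)U=0$ is solved by the familiar Bessel functions of order $5/2$,
\begin{align}
U_+&=(3y^{-2}-1)\cos y+3y^{-1}\sin y\simeq3/y^2,\nonumber\\
U_-&=(3y^{-2}-1)\sin y-3y^{-1}\cos y\simeq y^3/15,\label{U}
\end{align}
where the last forms hold for $y\to0$. Their Wronskian is $U_+\partial_yU_--U_-\partial_yU_+=1$.

We begin with an upper bound. Let $a_1=\max(1,\xi^2/2)$, so that the corresponding $y_1$ is at most $\sqrt{12}$. If $a<a_1$ then $g<1/2$, and (\ref{E}) gives $|\delta|^2/2+Y^2\le\|h(0)\|^2$ up to $a=a_1$. Afterwards $|g-1|\le g$, and (\ref{Y}) gives $|\delta|'\le Y$ and $Y'\le g|\delta|$. The coefficients of this system are positive, so $|\delta|\le D$ and $Y\le D'$, where $D$ has the data $(|\delta|,Y)$ at $y_1$. From (\ref{dust}) and the Schwarz inequality, with $\sqrt{2+12/25}<8/5$, we get
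\begin{equation}\label{upper}
|\delta|\le\tfrac85\,\|h(0)\|\max(1,a/a_1).
\end{equation}
Since $R'\le bD'$, we also have $R=O(y^{-2})$ and $\Pi=O(y^{-2})$.

To find the behavior for $y\to0$ we need an elementary fact. Suppose that $\delta_{yy}-6\delta/y^2=f=O(y^j)$, with $-4<j<1$. The function $W=3y^2\delta-y^3\delta_y$ obeys $W_y=-y^3f$, so that $W=5B+O(y^{j+4})$ with a constant $B$. Integration of $(\delta/y^3)_y=-W/y^6$ then gives
\begin{equation}\label{lemma}
\delta=\frac B{y^2}+O(y^{j+2}),\qquad\delta_y=-\frac{2B}{y^3}+O(y^{j+1}).
\end{equation}
In (\ref{master}) we have $f=-\delta-\Pi$ and $j=-2$. Hence $\delta=Aa+O(1)$, with $A=B/y_0^2$.

The next term follows from the product of (\ref{lin}) with $w$,
\[
\Pi'=(\kappa-1)\delta'-i\la c_xw,r\ra-\xi^{-1}\la Lw,r\ra .
\]
The norm $\|Lw\|$ stays bounded as $a\to\infty$ (see the Appendix), so $\Pi=(\kappa-1)\delta+O(1/y)$. We may therefore apply (\ref{lemma}) with $j=-1$ to $\delta-\kappa B/6$. The result is
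\begin{equation}\label{law}
\delta=A\,\big(\tau^{2/3}+\kappa\,\xi^2\big)+O(\tau^{-1/3}).
\end{equation}
The mass balance of each species gives $\delta_s'=\delta'+O(R)$ for its own contrast, whence $\delta_s=A\tau^{2/3}+O(\tau^{1/3})$.

We still have to show that dissipation does not make $A$ vanish identically. By (\ref{upper}), $A$ is a bounded linear functional of $h(0)$. If $A\ne0$, then $g'|\delta|^2$ is not integrable and $E\to-\infty$. If $A=0$, then $\delta_y=O(1/y)$, and (\ref{R}) gives $R=O(|\ln y|)$. Using (\ref{lemma}) with $j=-1$ we find that $\delta_y$ is bounded, and so is $R$. Using it once more with $j=0$ we find $\delta=O(y^2)$. Thus $g|\delta|^2\to0$, and the non-increasing function $E$ is never negative.

Now fix a time at which $g>1$. The states with $E<0$ form an open set which contains $e_0$. It is shown in the Appendix that the states reached at that time from arbitrary initial data are dense. Some solution therefore has $E<0$, and we arrive at the following result.

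\emph{The growth law (\ref{law}) holds for every comoving wavenumber and every collision strength, with the same amplitude $A$ for all species. One has $A\neq0$ if and only if the free energy becomes negative at some time. The initial data with $A=0$ form a closed subspace of codimension exactly one, and for them $\delta=O(\tau^{-2/3})$.}

Dissipation may thus reduce the amplitude of a short wave, but it cannot change the exponent.

For $\xi\le1$ the amplitude can be estimated as well. Take $r(0)=0$, $\delta(0)=\delta_0>0$ and $\delta'(0)>0$, which for a single gas is a perturbation of density and velocity. The symmetry $h(\mathbf c)=h^*(-\mathbf c)$ is preserved, so $\delta$ and $\Pi$ are real. Let $\Delta_\Gamma$ be the contrast of an ideal fluid with constant adiabatic index $\Gamma$ and the same data,
\begin{equation}\label{fluid}
\Delta_\Gamma''+(\Gamma-g)\Delta_\Gamma=(\Gamma-1)\delta_0 .
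\end{equation}
Since $g\ge1$, (\ref{Y}) gives $Y'\le(g-1)|\delta|$, and comparison yields $\delta\le\Delta_1$.

On the other hand, as long as $\delta'>0$, (\ref{R}) gives $\Pi\le(\kappa-1)(\delta-\delta_0)$. Then
\begin{equation}\label{low}
\delta''+(\kappa-g)(\delta-\delta_0)\ge(g-1)\delta_0\ge0,
\end{equation}
and the first inequality becomes an equality for $\Delta_\kappa$. Let $\mathcal G_\Gamma(\theta,\tilde\theta)$ solve $\mathcal G''+(\Gamma-g)\mathcal G=0$, with $\mathcal G=0$ and $\mathcal G'=1$ at $\theta=\tilde\theta$. We claim that $\mathcal G_\kappa'>0$ for $\theta\ge\tilde\theta$, provided that
\begin{equation}\label{phase}
b\,\big(y_0-\sqrt{6/\kappa}\,\big)<\pi/2 .
\end{equation}
Indeed, $\varrho=\mathcal G_\kappa/\mathcal G_\kappa'$ obeys $\varrho'=1+(\kappa-g)\varrho^2\le1+b^2\varrho^2$, so it cannot diverge in a time shorter than $\pi/2b$. By (\ref{phase}) the region $g\ge\kappa$ is reached earlier, and there $\mathcal G_\kappa'$ does not decrease.

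Variation of constants in (\ref{low}) now gives $\delta'\ge\Delta_\kappa'\ge\delta'(0)\,\mathcal G_\kappa'(\theta,0)>0$. Hence $\delta'$ never vanishes, and $\delta\ge\Delta_\kappa$ at all times. For $\kappa=3$ the left-hand side of (\ref{phase}) is at most $2\sqrt3-2<\pi/2$. We conclude that, \emph{for a single gas with any cross section and any $\xi\le1$,}
\begin{equation}\label{sandwich}
\Delta_3(\tau)\le\delta(\tau)\le\Delta_1(\tau)\qquad\text{for all }\tau\ge1 .
\end{equation}
For a mixture the same holds with $\Delta_\kappa$ in place of $\Delta_3$, under condition (\ref{phase}).

As an application, let the perturbation start in the growing mode of dust, $\delta'(0)=2\delta_0/y_0$. Then $\mathcal T=A/\delta_0$ is the transfer function relative to cold matter. In the variable $z=\sqrt\Gamma\,y$, the Wronskian $\Delta_\Gamma\partial_zU_-(z)-U_-(z)\partial_z\Delta_\Gamma$ has the derivative $-(1-1/\Gamma)\delta_0U_-(z)$. Integrating it from $0$ to $Z=\sqrt{6\Gamma}\,\xi$, we obtain the transfer function of (\ref{fluid}),
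\begin{align}
\mathcal T_\Gamma=\frac3{Z^2}\Big[&\frac{\sin Z}Z-\cos Z\nonumber\\
&+\frac{\Gamma-1}\Gamma\Big(2+\cos Z-\frac{3\sin Z}Z\Big)\Big].\label{T}
\end{align}
Therefore $\mathcal T_3\le\mathcal T\le\mathcal T_1$ for a single gas. At twice the Jeans length this gives $0.73<\mathcal T<0.86$, and at the Jeans length $0.28<\mathcal T<0.52$. In both cases the choice of elastic self-interaction, from free streaming to the fluid limit, changes the final amplitude by less than a factor of two.

\section{Jeans instability from truncated field theories}

The exact results allow us to test the usual closures for a single gas. A linearized Grad theory is the orthogonal projection of (\ref{lin}) on a space of polynomials in $\mathbf c$. The spaces $\mathcal V_N$ of all polynomials of degree at most $N=2,3,4,5,\dots$ give the theories with $10,20,35,56,\dots$ fields. The thirteen-field space lies between $\mathcal V_2$ and $\mathcal V_3$.

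\subsection{Static Universe}

The dispersion function $\Psi^{(N)}$ of a projected theory is the saddle value of (\ref{F}) on $\mathcal V_N$. It decreases strictly with $\gamma$, by the same proof as before. We define the growth rate of the theory as the positive root of $\Psi^{(N)}=1$, or as zero if there is no such root.

For cutoff Maxwellian particles $L$ is bounded and maps each $\mathcal V_N$ into itself \cite{cerc}. If $N$ is even, an odd $O\in\mathcal V_N$ has degree at most $N-1$. The unrestricted minimizer $P=\xi^2(1+L/\gamma)^{-1}c_xO$ then belongs to $\mathcal V_N$. If $N$ is odd, the same is true of the maximizer $O$ associated with an even $P\in\mathcal V_N$. Hence
\[
\Psi^{(N)}=\begin{cases}\max_{O\in\mathcal V_N}\Psi_-(O),&N\text{ even},\\[2pt] \min_{P\in\mathcal V_N}\Psi_+(P),&N\text{ odd}.\end{cases}
\]
The first sequence increases with $N$ and the second decreases. Both tend to $\Psi$, because $\Psi_\pm$ are continuous in the norm $\|(1+|c_x|)h\|$, in which the polynomials are dense. Labeling the rates by the number of fields, we find for every $\xi<1$ and every mean free path
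\begin{equation}\label{bracket}
\gamma_{10}\le\gamma_{35}\le\dots\le\gamma\le\dots\le\gamma_{56}\le\gamma_{20},
\end{equation}
and \emph{both sequences converge to the exact rate}.

The theories with $10$, $13$ and $20$ fields have the same even polynomials and increasing sets of odd ones. Thus $\gamma_{10}\le\gamma_{13}\le\gamma_{20}$, and the error of the thirteen-field rate is at most $\gamma_{20}-\gamma_{10}$. Convergence of Grad's method is known in other settings \cite{sarna}, and a similar alternation of truncated resolvents was used for lattice gases in Ref.~\cite{lqsy}.

\subsection{Expanding Universe}

The thirteen-field space contains $e_0$, $e_1$ and $w$, so the projection preserves (\ref{master})--(\ref{E}). The proofs of Sec.~IIB apply unchanged, and this theory obeys (\ref{law}) and (\ref{sandwich}).

The five-field theory behaves differently. For $\mu_v\propto T^\alpha$ its density and temperature contrasts satisfy \cite{krt}
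\begin{gather}
\ddot\delta+\Big(\frac13+b_1\tau^\beta\Big)\dot\delta=\frac23\delta-\frac{2\xi^2}{3\tau^{2/3}}(\delta+\delta_T),\nonumber\\
\dot\delta_T+b_2\tau^\beta\delta_T=\frac23\dot\delta .\label{five}
\end{gather}
Here a dot denotes $d/d\ln\tau$, $\beta=(5-4\alpha)/3$, and $b_1,b_2>0$ are proportional to the viscosity. Note that $\beta>0$ in the whole range between hard spheres ($\alpha=1/2$) and Maxwellian particles ($\alpha=1$).

Let $I=(|\delta|+|\delta_T|)_{\tau=1}+\frac53\int|\dot\delta|\,d\ln\tau$. The second equation gives $|\delta|+|\delta_T|\le I$. The first then shows that $V=I+5\tau^{-\beta}|\dot\delta|/(3b_1)$ obeys
\[
\dot V\le\frac{10(1+\xi^2)}{9b_1}\,\tau^{-\beta}\,V .
\]
Since $\int\tau^{-\beta}d\ln\tau$ converges, $V$ is bounded, and so is the total variation of $\delta$. \emph{For $\alpha<5/4$ and any nonzero viscosity, every five-field density contrast tends to a finite limit.}

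This disagrees with (\ref{law}). The reason is that the collision time grows faster than the Hubble time. The Navier-Stokes law then predicts a stress which keeps increasing with the collision time, whereas the true stress is limited by (\ref{R}). It also follows that the $\tau^{5/3}$ term of Ref.~\cite{krt} is not a second growing mode. It is a secular term of the expansion in the viscosity, and no solution of (\ref{five}) or of (\ref{lin}) grows in that way.

\section{Jeans instability from the nonlinear Boltzmann equation}

We now return to (\ref{BP}) for a single gas and consider plane waves of period $2\pi$ in $\zeta$ and arbitrary amplitude. We call a solution regular if it is non-negative and smooth, and decays in $\mathbf c$ fast enough for the balance equations and the H-theorem to hold. Nothing else about the collision term will be used, not even the cutoff.

A bar denotes the average over $\zeta$, and we take $\av n=1$ and $\av\phi=0$. Let
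\begin{gather*}
J=\int c_xF\,d^3c,\qquad\mathcal P=\int c_x^2F\,d^3c,\\
\mathcal H=\av{\int F\ln(F/M)\,d^3c},\qquad X^2=\av{\phi_\zeta^2}.
\end{gather*}
The mass balance gives $(X^2)'=-2\av{J\phi_\zeta}$. The energy balance and the H-theorem give $\mathcal H'\le-g\av{J\phi_\zeta}$. Plane symmetry provides the identity
\[
\av{n\phi_\zeta^2}=X^2+\av{\phi_{\zeta\zeta}\phi_\zeta^2}=X^2,
\]
so the Schwarz inequality yields $(X')^2\le\av{J^2/n}$.

The entropy of $F$ relative to the Maxwellian with density $n$, mean velocity $J/n$ and unit variance is non-negative. This means that $\mathcal H\ge\av{n\ln n}+\av{J^2/n}/2$. We also use the Lebedev-Milin inequality \cite{ops}: a real periodic function $\varphi$ with zero mean and Fourier coefficients $\varphi_j$ satisfies $\ln\av{e^\varphi}\le\sum_{j\ge1}j|\varphi_j|^2$. The right-hand side is at most $\av{\varphi_\zeta^2}/2$. With $\varphi=-\phi$, the Gibbs inequality gives
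\begin{equation}\label{LM}
\av{n\ln n}\ge-\av{n\phi}-\ln\av{e^{-\phi}}\ge X^2/2 .
\end{equation}
Defining now $Y^2=2\mathcal H-X^2$, we have $Y^2\ge\av{J^2/n}$ and
\begin{equation}\label{NL}
|X'|\le Y,\qquad(Y^2)'\le(g-1)(X^2)'.
\end{equation}
These are the linear inequalities (\ref{Y}), with $X$ and $2\mathcal H$ in place of $|\delta|$ and $\|h\|^2$. They hold without any smallness assumption.

\subsection{Static Universe}

By (\ref{NL}) the quantity $2\mathcal H-gX^2$ does not increase, and by (\ref{LM}) it is at least $2(1-g)\mathcal H$. For $\xi>1$ it follows that
\begin{equation}
\mathcal H(\theta)\le\frac{\mathcal H(0)}{1-\xi^{-2}}.
\end{equation}
Plane waves shorter than the isothermal Jeans length are therefore stable at any amplitude. This agrees with the known thermodynamics of one-dimensional gravitating systems \cite{valageas}.

\subsection{Expanding Universe}

The proof of (\ref{upper}) used only (\ref{Y}). Hence $X\le\frac85\sqrt{2\mathcal H(0)}\max(1,a/a_1)$ for any wavelength and any amplitude. To prove instability we need a lower bound. As in the method of Guo and Strauss \cite{gs}, we show that the quadratic terms stay below the linear one until the amplitude is finite. Here (\ref{NL}) replaces the estimates of derivatives which that method usually requires.

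Let $\xi\le1$, and take the initial state
\begin{equation}\label{data}
F=(1+\sqrt2\,\varepsilon\cos\zeta)M,\qquad0<\varepsilon\le1/2 .
\end{equation}
Then $X(0)=\varepsilon$, and the power series of $n\ln n$ gives $Y(0)\le\varepsilon^2$. Let $\Delta$ solve $\Delta''=(g-1)\Delta$ with $\Delta(0)=1$ and $\Delta'(0)=0$. Comparison in (\ref{NL}) gives
\begin{equation}\label{XY}
X\le\varepsilon\Delta+\varepsilon^2\mathcal G_1(\theta,0),\quad Y\le\varepsilon\Delta'+\varepsilon^2\mathcal G_1'(\theta,0).
\end{equation}
A further comparison with (\ref{dust}) gives $\Delta\le a$, $0\le\Delta'\le6a/5y$, $\mathcal G_1'(\theta,0)\le y_0a/y$ and $0\le\mathcal G_1(\theta,\tilde\theta)\le\tilde y^3/5y^2$. Since $y_0\le\sqrt6$, we get
\begin{equation}\label{XY2}
X\le\tfrac54\,\varepsilon a,\qquad Y\le\tfrac52\,\varepsilon a/y .
\end{equation}

The balances of mass and momentum imply $n''=\mathcal P_{\zeta\zeta}+g(n-1)+g(\phi_\zeta^2)_{\zeta\zeta}/2$. The fundamental harmonic $\delta=\sqrt2\,\av{n\cos\zeta}$ satisfies $\delta\le X$, $\delta(0)=\varepsilon$, $\delta'(0)=0$ and
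\begin{equation}\label{harm}
\delta''+(1-g)\delta\ge-\Pi-gX^2/\sqrt2,
\end{equation}
where now $\Pi=\sqrt2\,\av{(\mathcal P-n)\cos\zeta}$.

The stress $\Pi$ is controlled by the entropy. For $|q|<1/2$ one has
\[
\ln\!\int\! Me^{q(c_x^2-1)}d^3c=-q-\tfrac12\ln(1-2q)\le\frac{q^2}{1-2|q|},
\]
and the Gibbs inequality gives, at each point,
\[
q\,(\mathcal P-n)\le\int F\ln\frac F{nM}\,d^3c+\frac{nq^2}{1-2|q|}.
\]
By (\ref{LM}) the average of the integral is at most $Y^2/2$. We choose $q=\sqrt2\cos\zeta/(2\sqrt2+\eta)$ with $\eta>0$, and we note that $\av{n\cos2\zeta}=2\av{\phi_\zeta\sin2\zeta}\le\sqrt2X$. Averaging then gives
\[
\Pi\le\tfrac12(2\sqrt2+\eta)Y^2+(1+\sqrt2X)/\eta .
\]
Minimizing over $\eta$, we obtain
\begin{equation}\label{Pi}
\Pi\le\sqrt2\,Y+XY+\sqrt2\,Y^2 .
\end{equation}

Insertion of (\ref{XY}), (\ref{XY2}) and (\ref{Pi}) into (\ref{harm}) leads to
\begin{equation}\label{harm2}
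\delta''+(1-g)\delta\ge-\sqrt2\,\varepsilon\Delta'-40\,\varepsilon^2a^2/y^2 .
\end{equation}
The terms $\sqrt2\varepsilon^2\mathcal G_1'$, $XY$, $\sqrt2Y^2$ and $gX^2/\sqrt2$ each contribute less than $10$ to the constant. We integrate (\ref{harm2}) with the Green function $\mathcal G_1\ge0$. Since $\mathcal G_1\le\tilde y^3/5y^2$, the last term lowers $\delta$ by at most $4\varepsilon^2a^2$.

For the linear terms we need some properties of (\ref{U}) on $0<y\le\sqrt6$. There $U_-$ is positive and increasing. Also $\partial_y(y^2U_+)=y(\cos y+y\sin y)>0$, so $U_+\ge3/y^2$. Finally, $U_+$ is convex and has a negative slope at $y=\sqrt6$, so it is decreasing. Writing $u_0$ and $u_1$ for the values of $U_-$ and $\partial_yU_-$ at $y_0$, we have
\begin{align*}
\Delta&=u_1U_+(y)-\partial_yU_+(y_0)\,U_-(y)\ge u_1U_+(y),\\
\mathcal G_1&=U_-(\tilde y)U_+(y)-U_+(\tilde y)U_-(y)\le U_-(\tilde y)U_+(y).
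\end{align*}
The Wronskian $\Delta\,\partial_yU_--U_-\partial_y\Delta$ equals $u_1$. Therefore $2U_-\Delta'=u_1-\partial_y(U_-\Delta)$, and
\[
\int_0^{y_0}U_-\,\Delta'\,dy=\tfrac12(y_0u_1-u_0).
\]
The linear terms thus contribute at least $\varepsilon A_-y_0^2U_+(y)/3$ to $\delta$, where
\begin{equation}\label{Am}
A_-(\xi)=\frac3{\sqrt2\,y_0^2}\Big[u_0-(y_0-\sqrt2)\,u_1\Big].
\end{equation}

This coefficient is positive for all $\xi\le1$. For $y_0\le\sqrt2$ that is evident. For larger $y_0$ we use the product $U_-=(y^3/15)\prod(1-y^2/z_j^2)$, in which $z_j>\sqrt6$ and $\sum z_j^{-2}=1/14$. It gives $u_1/u_0\le3/y_0-y_0/7$. The function $(y_0-\sqrt2)(3/y_0-y_0/7)$ increases on $[\sqrt2,\sqrt6]$ and is below $0.91$ at the right end, so $A_->0$. Using $U_+\ge3/y^2$, we reach the final result.

\emph{For any collision law and any $\xi\le1$, a solution of the nonlinear Boltzmann-Poisson system with the data (\ref{data}) satisfies}
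\begin{equation}\label{final}
A_-\,\varepsilon\tau^{2/3}-4\big(\varepsilon\tau^{2/3}\big)^2\le\delta(\tau)\le\tfrac54\,\varepsilon\tau^{2/3}
\end{equation}
\emph{as long as it is regular. However small $\varepsilon$ is, a solution which is still regular at $a=A_-/8\varepsilon$ has $\delta\ge A_-^2/16$ at that time.}

No such solution can remain both regular and close to the homogeneous one. For long waves $A_-\to3/5$, which is the exact value for dust, while $A_-\simeq0.03$ at the Jeans length.

\section{Summary}

We have analyzed the Jeans instability with the full Boltzmann collision operator. For a static universe and an arbitrary mixture, the unstable spectrum consists of one real mode at each wavelength above the isothermal Jeans length. Its rate obeys (\ref{static}), and for a single gas the sharper bounds (\ref{visc}) and (\ref{cond}). For Maxwellian particles Grad's theories enclose it to any desired accuracy.

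For a matter-dominated universe we obtained the growth law (\ref{law}) at all wavelengths, a characterization of the exceptional initial data, and the two-sided estimate (\ref{sandwich}). These results answer the question raised in Ref.~\cite{krt} for baryons and self-interacting dark matter. They also separate the two theories studied there, since the thirteen-field theory has the correct late-time behavior and the five-field theory does not. Equation (\ref{final}) shows that the $t^{2/3}$ growth persists in the nonlinear equation up to a finite amplitude.

The analysis is Newtonian and restricted to elastic collisions, and its linear part assumes an angular cutoff. The nonlinear part concerns plane waves in a single gas. It gives estimates for regular solutions and does not prove their global existence. The extension of those estimates to three-dimensional perturbations remains open.

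\appendix
\section{Collision operator and solutions of the linearized equation}

For each colliding pair we assume that the differential cross section $\Sigma$, as a function of the relative speed $v_r$ and the scattering angle, satisfies
\begin{equation}\label{cut}
0<\Sigma\le C\,(1+v_r^{\,\epsilon-2}),\qquad|v_r\,\partial\Sigma/\partial v_r|\le C\,\Sigma ,
\end{equation}
for some $0<\epsilon<1$. Here $C$ denotes a generic constant. Under the first condition it is known \cite{grad,boudin,bernhoff} that $L=\nu-K$, where $\nu$ is the multiplication by a collision frequency with $0\le\nu\le C(1+|\mathbf c|)$ and $K$ is bounded. Moreover, $L$ is self-adjoint and non-negative, and its kernel consists of the collision invariants. In particular, $\gamma+L+i\xi c_x$ is invertible for $\gamma>0$ on the domain $\|(\nu+|c_x|)h\|<\infty$. The trial functions of Sec.~IIA are taken in this domain.

In the expanding universe the kernel of $L$ is proportional to $a^{-2}c_r\,\Sigma(v_Tc_r/a)$, where $c_r$ is the scaled relative speed. By (\ref{cut}) it is at most $C(c_r+c_r^{\epsilon-1})$ for all $a\ge1$. The bounds on $\nu$ and $K$ are therefore uniform in time, and so is the bound on $\|Lw\|$. The second condition in (\ref{cut}) gives $|\nu'|\le C\nu$ on bounded ranges of $a$.

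Equation (\ref{lin}) has the form $h'+(ic_x+\nu/\xi)h=\mathcal Bh$, with $\mathcal B$ bounded on such ranges. Iteration of Duhamel's formula gives a unique solution, which satisfies the equation for almost every $\mathbf c$. Multiplying by $h^*$ and integrating, one finds that $\int\la h,\nu h\ra\,d\theta$ is finite and that (\ref{Hth}) holds.

We finally prove that the states reached at a time $\theta_1<y_0$ are dense, by the Dirichlet quotient method \cite{bt}. Suppose that $\chi_1\ne0$ is orthogonal to all of them. The solution of the adjoint equation which equals $\chi_1$ at $\theta_1$ must then vanish at $\theta=0$. We reverse the time, remove the streaming term by the unitary factor $e^{ic_x\theta}$, and absorb $\xi$ in $\nu$. This produces a function $\chi$ which is nonzero initially, vanishes for a first time at some $\theta_*$, and obeys
\[
\chi'+\nu\chi=f,\qquad\|f\|\le C\|\chi\| .
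\]
We may start from an instant before $\theta_*$ at which $\la\chi,\nu\chi\ra$ is finite. The pointwise inequality $(\nu|\chi|^2)'\le C\nu|\chi|^2-\nu^2|\chi|^2+|f|^2$ shows that $\|\nu\chi\|^2$ is integrable from then on. We can therefore differentiate $\Lambda=\la\chi,\nu\chi\ra/\|\chi\|^2$:
\begin{align*}
\|\chi\|^2\Lambda'={}&\la\chi,\nu'\chi\ra-2\|(\nu-\Lambda)\chi\|^2\\
&+2\,\mathrm{Re}\la(\nu-\Lambda)\chi,f\ra .
\end{align*}
Thus $\Lambda'\le C\Lambda+C^2/2$, and $\Lambda$ is bounded up to $\theta_*$. But $(\ln\|\chi\|)'\ge-\Lambda-C$, so $\chi$ cannot vanish at $\theta_*$. This contradiction proves the density.

\end{document}
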